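\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathbb W}
\newcommand{\OO}{\mathcal O}
\newcommand{\Gh}{{\rm Gh}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bb}{{\bf b}}

\begin{document}
\title[$q$-deformed Witt-Burnside rings]
{A short construction of $q$-deformed Witt-Burnside rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short and self-contained proof of Oh's theorem that
the $q$-deformed Witt-Burnside functor $\W_G^q$ exists for every profinite
group $G$ and every integer $q$. We determine the image of the ghost map one
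prime at a time. At a prime dividing $q$ it is an ideal, and at any other
prime it is cut out by a condition on permutation characters. In both cases
it is visibly a ring. The theorem of Dress and Siebeneicher is obtained as
the case $q=1$. As applications, we recover the $q$-deformed necklace rings,
inductions and restrictions, and the classification of $\W_G^q$ up to strict
natural isomorphism.
\end{abstract}
\maketitle

\section{Introduction}

The universal ring of Witt vectors $\W(A)$ of a commutative ring $A$ is the
set $A^{\mathbb N}$ with the only functorial ring structure for which the
ghost components
$$(a_n)_{n\ge1}\mapsto \sum_{d|m}d\,a_d^{m/d},\qquad m\ge 1,$$
are ring homomorphisms. Over $\Q$ this requirement dictates polynomial
formulas for sums and products. To construct $\W$ is to prove that their
coefficients are integers.

Metropolis and Rota (\cite{MR}) explained this integrality by counting
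necklaces. Dress and Siebeneicher (\cite{DS}) replaced necklaces by $G$-sets
and obtained a functor $\W_G$, the {\it Witt-Burnside ring}, for each
profinite group $G$. The profinite completion $\hat C$ of the infinite cyclic
group gives back $\W$. Other approaches to $\W_G$ are due to Graham
(\cite{Gr}), Elliott (\cite{E}), Brun, Carlsson and Dundas (\cite{BCD}), and
Read (\cite{R}).

In a different direction, Lenart (\cite{L}) found a multiplication on the
Witt vectors of the formal group law $X+Y-qXY$, $q\in\Z$. Oh (\cite{O1})
united the two generalizations in a functor $\W_G^q$. Its addition comes from
that of $\W_G$ by rescaling the variables. Rescaling also produces a
multiplication, studied for $G=\hat C$ by Deninger and Oh (\cite{DO}), but it
is not the multiplication of Lenart and Oh. The coefficients of the latter lie
in $\Q[q]$, in general not in $\Z[q]$, and one has to show that their values
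at integers are integers. In \cite{O1} this is done by developing orbit-sum
polynomials, $q$-necklace rings, $q$-inductions, $q$-restrictions, a
$q$-Teichm\"uller map and a $q$-Mackey formula, and then adapting a triple
induction from \cite{DS}.

Our proof uses none of these, and it does not assume the existence of $\W_G$.
We fix a prime $p$ and describe the image of the ghost map over a polynomial
ring $\Z_{(p)}[X]$. The description comes from the free action of $N_G(U)/U$
on the right cosets of an open subgroup $U$. If $p$ divides $q$, we count
cosets and find that the image is an ideal. If $p$ does not divide $q$, we
count colorings of cosets and find that the image is defined by permutation
characters. A product of permutation characters is again one, so we never
have to compute a sum or a product of Witt vectors.

Several ingredients are classical. Constructing Witt vectors from a
description of the ghost image is the method of Dwork's lemma
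(\cite[Lemma 9.93]{H}). Congruences obtained by summing over $N_G(U)/U$
appear in \cite[Theorem 2.7.3]{DS}. Their twist by the substitutions
$t\mapsto t^e$ appears in Read's Dwork lemma (\cite[Section 3.4]{R}), which
concerns $q=1$ and is the closest antecedent of Section \ref{prime to q}.
Weighted colorings go back to P\'olya (\cite{P}). Colorings are used for Witt
vectors in \cite{MR,DS,O1}, and $G$-sets weighted by monomials in \cite{E}.
What we add is the splitting of the primes according to $q$, and the use of
the whole ring of permutation characters in place of the linear congruences.
The latter makes closure under multiplication immediate.

The plan of the paper is the following. Section \ref{prelim} fixes notation.
In Section \ref{main} we derive the existence of $\W_G^q$
(\cite[Theorem 6.3]{O1}) from one lemma, which is proved in Section
\ref{proof}. The construction is then complete, and the rest consists of
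applications. Section \ref{necklace} treats necklace rings, inductions and
restrictions. Section \ref{classification} proves the classification theorem
of \cite{O1}, without the assumption that $G$ is abelian.

\section{The ghost map of a profinite group}\label{prelim}

Throughout, $G$ is a profinite group, $q$ is an integer, and $0^0=1$. All
rings are commutative. Coefficient rings have an identity, but subrings and
the rings we construct need not have one. For a prime $p$, we write
$\Z_{(p)}$ for the ring of rational numbers with denominator prime to $p$.

Let $\OO(G)$ be the set of conjugacy classes $[U]$ of open subgroups of $G$.
Write $[V]\preceq[U]$ if $U$ lies in a conjugate of $V$, and $[V]\prec[U]$ if
moreover $[V]\ne[U]$. Each class has finitely many predecessors, since these
contain the normal core of $U$. For $[V]\preceq[U]$ put $(V:U)=(G:U)/(G:V)$.
Let $\varphi_U(G/V)=|(G/V)^U|$ be the number of $U$-fixed points of $G/V$. It
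is nonzero exactly when $[V]\preceq[U]$. We set
$$H_U=N_G(U)/U,\qquad\text{so that}\qquad \varphi_U(G/U)=|H_U|.$$

The {\it ghost ring} $\Gh(G,A)$ is $A^{\OO(G)}$ with componentwise
operations. The $[U]$-th component of a vector $\bx$ is written $\bx(U)$.

\begin{df}
The ghost map $\Phi^q=\Phi_G^q:A^{\OO(G)}\to\Gh(G,A)$ is given by
\begin{equation}\label{ghost}
\Phi^q(\bx)(U)=\sum_{[V]\preceq[U]}\varphi_U(G/V)\,q^{(V:U)-1}\,\bx(V)^{(V:U)}.
\end{equation}
\end{df}

Call a map $F:A^{\OO(G)}\to\Gh(G,A)$ {\it triangular} if, for every $U$, the
difference $F(\bx)(U)-|H_U|\,\bx(U)$ depends only on the $\bx(V)$ with
$[V]\prec[U]$. The map $\Phi^q$ is triangular. By induction on $(G:U)$, a
triangular map is injective if $A$ is torsion-free, and bijective if every
$|H_U|$ is invertible in $A$.

\section{$q$-deformation of Witt-Burnside rings}\label{main}

\begin{lem}\label{key}
Let $p$ be a prime, $X$ a set of indeterminates, and $R=\Z_{(p)}[X]$. The
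image of $\Phi^q:R^{\OO(G)}\to\Gh(G,R)$ is a subring. It depends on $q$ only
through whether or not $p$ divides $q$.
\end{lem}

We prove Lemma \ref{key} in Section \ref{proof}. To apply it, let $\bx,\by$
be vectors of independent indeterminates, and let $X$ be the set of their
components. Since $\Phi^q$ is bijective over $\Q[X]$, there are unique
vectors $\mathfrak s,\mathfrak p,\iota$ over $\Q[X]$ with
\begin{equation}\label{universal}
\Phi^q(\mathfrak s)=\Phi^q(\bx)+\Phi^q(\by),\quad
\Phi^q(\mathfrak p)=\Phi^q(\bx)\,\Phi^q(\by),\quad
\Phi^q(\iota)=-\Phi^q(\bx).
\end{equation}

\begin{lem}\label{integral}
For every open subgroup $U$ of $G$,
$$\mathfrak s(U),\,\mathfrak p(U)\in\Z[\,\bx(V),\by(V):[V]\preceq[U]\,],
\qquad \iota(U)\in\Z[\,\bx(V):[V]\preceq[U]\,].$$
\end{lem}

\noindent{\bf Proof.}
Solving Eq.~\eqref{universal} recursively shows that only the stated
variables occur. By Lemma \ref{key}, the equations can be solved over
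$\Z_{(p)}[X]$ for each prime $p$. The solutions are unique, so their
coefficients lie in $\bigcap_p\Z_{(p)}=\Z$.
\qed

\begin{exm}\label{cyclic}{\rm
Let $G$ have prime order $p$, and write $\bx=(x_0,x_1)$ with $x_0=\bx(G)$.
Then $\Phi^q(\bx)=(x_0,\ q^{p-1}x_0^p+px_1)$ and
$$\mathfrak p=\Big(x_0y_0,\ \ \frac{q^{p-1}(q^{p-1}-1)}{p}\,x_0^py_0^p
+q^{p-1}(x_0^py_1+x_1y_0^p)+p\,x_1y_1\Big).$$
The fraction is an integer because of its first factor when $p\mid q$, and
because of its second factor when $p\nmid q$. These are the two cases of
Lemma \ref{key}.
}\end{exm}

\begin{thm}\label{existence}{\rm (\cite[Theorem 6.3]{O1})}
For every profinite group $G$ and every integer $q$, there is exactly one
functor $\W_G^q$ from commutative rings with identity to commutative rings
such that
\begin{enumerate}
\item the underlying set of $\W_G^q(A)$ is $A^{\OO(G)}$;
\item $\W_G^q(f)(\bx)=f\circ\bx$ for every ring homomorphism $f$;
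\item $\Phi^q:\W_G^q(A)\to\Gh(G,A)$ is a ring homomorphism.
\end{enumerate}
\end{thm}

\noindent{\bf Proof.}
Define sums, products and negatives in $A^{\OO(G)}$ by substitution in
$\mathfrak s$, $\mathfrak p$ and $\iota$, and take the zero vector as zero.
These operations commute with homomorphisms $A\to B$. By
Eq.~\eqref{universal}, $\Phi^q$ carries them to the componentwise operations.
If $A$ is torsion-free, the ring axioms follow from the injectivity of
$\Phi^q$. An arbitrary $A$ is a quotient of a polynomial ring over $\Z$, so
the axioms hold over $A$ as well.

For uniqueness, (3) determines the operations over torsion-free rings, and
(2) then determines them over all quotients of such rings.
\qed

\section{Proof of Lemma \ref{key}}\label{proof}

In this section $R=\Z_{(p)}[X]$.

\subsection{Two elementary lemmas}

\begin{lem}\label{recognition}
Let $F:R^{\OO(G)}\to\Gh(G,R)$ be triangular, and let $D$ be an additive
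subgroup of $\Gh(G,R)$ containing its image. Suppose that, for all
$\bb\in D$ and all $U$,
\begin{equation}\label{leading}
\bb(V)=0\ \text{ for all }[V]\prec[U]\quad\Longrightarrow\quad
\bb(U)\in|H_U|\,R.
\end{equation}
Then the image of $F$ is $D$.
\end{lem}

\noindent{\bf Proof.}
Given $\bb\in D$, we solve $F(\bx)(U)=\bb(U)$ for $\bx(U)$ by induction on
$(G:U)$. Let $\bx'$ have the components already found at the classes
$[V]\prec[U]$, and zero elsewhere. Then $\bb-F(\bx')$ lies in $D$ and
vanishes at these classes. Its value at $U$ is therefore $|H_U|\,c$ for some
$c\in R$, and we take $\bx(U)=c$.
\qed
\vskip 3mm

For $h\in H_U$, let $|h|$ be its order, and let $U_h$ be the preimage of
$\langle h\rangle$ in $N_G(U)$. Thus $(U_h:U)=|h|$.

\begin{lem}\label{blocks}
Let $[V]\preceq[U]$ and $n=(V:U)$. There is a free $H_U$-set partitioned into
$\varphi_U(G/V)$ blocks of size $n$, such that $H_U$ permutes the blocks and
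each $h\in H_U$ maps exactly $\varphi_{U_h}(G/V)$ blocks to themselves.
\end{lem}

\noindent{\bf Proof.}
The group $H_U$ acts freely on the right cosets of $U$ in $G$ by
$tU\cdot Ug=Utg$. If $C=gV$ is fixed by $U$, then $U\subseteq gVg^{-1}$, so
$C=(gVg^{-1})g$ is a union of $n$ right cosets of $U$. Let these form the
block $B_C$, and take the union of the $B_C$ over $C\in(G/V)^U$. The element
$h=tU$ sends $B_C$ to $B_{tC}$, so it preserves $B_C$ exactly when $U_h$
fixes $C$.
\qed

\subsection{The case $p\mid q$}\label{dividing q}

This case includes $q=0$. Put
$$D_0=\{\bb\in\Gh(G,R):\ \bb(U)\in|H_U|\,R\ \text{ for all }U\}.$$
This is an ideal, and it satisfies \eqref{leading}.

\begin{lem}\label{case0}
If $p\mid q$, then the image of $\Phi^q$ is contained in $D_0$.
\end{lem}

\noindent{\bf Proof.}
Let $[V]\preceq[U]$ and $n=(V:U)$. The free $H_U$-set of Lemma \ref{blocks}
has $n\,\varphi_U(G/V)$ elements, so $|H_U|$ divides this number. The
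exponent of $p$ in $n$ is at most $n-1$, so $q^{n-1}/n\in\Z_{(p)}$. Hence
every coefficient $\varphi_U(G/V)\,q^{n-1}$ in Eq.~\eqref{ghost} lies in
$|H_U|\,\Z_{(p)}$.
\qed

\subsection{The case $p\nmid q$}\label{prime to q}

The {\it permutation character} of a finite $H_U$-set $Y$ is the function
$h\mapsto|Y^h|$. Let $\mathcal P_U$ be the set of functions $H_U\to R$ that
are congruent modulo $|H_U|\,R$ to an $R$-linear combination of permutation
characters. It is an $R$-algebra under pointwise operations, because
$|Y^h|\,|Z^h|=|(Y\times Z)^h|$. The orbit-counting formula
$\sum_h|Y^h|=|H_U|\cdot|Y/H_U|$ gives
\begin{equation}\label{orbit}
\sum_{h\in H_U}\chi(h)\in|H_U|\,R\qquad\text{for all }\chi\in\mathcal P_U.
\end{equation}

Let $\Psi^e$ be the $\Z_{(p)}$-algebra endomorphism of $R$ that raises each
indeterminate to the $e$-th power. For $\bb\in\Gh(G,R)$ define
$$\chi_U^{\bb}:H_U\to R,\qquad h\mapsto\Psi^{|h|}\big(\bb(U_h)\big),$$
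and put
$$D_1=\{\bb\in\Gh(G,R):\ \chi_U^{\bb}\in\mathcal P_U\ \text{ for all }U\}.$$
Each map $\bb\mapsto\chi_U^{\bb}$ is a $\Z_{(p)}$-algebra homomorphism, so
$D_1$ is a $\Z_{(p)}$-subalgebra. It satisfies \eqref{leading}. Indeed, if
$\bb\in D_1$ vanishes at all $[V]\prec[U]$, then $\chi_U^{\bb}(h)=0$ for
$h\ne1$, and the sum in \eqref{orbit} is $\bb(U)$.

\begin{lem}\label{case1}
If $p\nmid q$, then the image of $\Phi^q$ is contained in $D_1$.
\end{lem}

\noindent{\bf Proof.}
Let $\bb=\Phi^q(\bx)$ and fix $U$. Since $q$ is a unit of $\Z_{(p)}$,
Eq.~\eqref{ghost} gives
$$\chi_U^{\bb}(h)=q^{-1}\sum_{[V]\preceq[U]}\theta_V(h),\qquad
\theta_V(h)=\varphi_{U_h}(G/V)\,\Psi^{|h|}\big(q\,\bx(V)\big)^{(V:U)/|h|},$$
where $\theta_V(h)$ means $0$ if $\varphi_{U_h}(G/V)=0$. It suffices to show
that each $\theta_V$ lies in $\mathcal P_U$. Fix $V$ and put $n=(V:U)$.

Every element of $\Z_{(p)}$ is congruent modulo $|H_U|\,\Z_{(p)}$ to a
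nonnegative integer. Hence
$$q\,\bx(V)\equiv m_1+\cdots+m_s\pmod{|H_U|\,R}$$
for some monomials $m_i$ with coefficient $1$, repetitions being allowed. Let
$Y$ be the finite set of pairs $(B,f)$, where $B$ is one of the blocks of
Lemma \ref{blocks} and $f:B\to\{1,\dots,s\}$ is any map. Give $(B,f)$ the
weight $\prod_{c\in B}m_{f(c)}$. The action
$h\cdot(B,f)=(hB,f\circ h^{-1})$ preserves weights, so the pairs of a given
weight $m$ form an $H_U$-set $Y_m$.

A pair $(B,f)$ is fixed by $h$ if and only if $hB=B$ and $f$ is constant on
the cycles of $h$ in $B$. There are $\varphi_{U_h}(G/V)$ blocks with $hB=B$.
Since the action is free, each consists of $n/|h|$ cycles of length $|h|$.
Therefore
$$\sum_m m\,|Y_m^h|
=\varphi_{U_h}(G/V)\,\big(m_1^{|h|}+\cdots+m_s^{|h|}\big)^{n/|h|}
\equiv\theta_V(h)\pmod{|H_U|\,R},$$
and so $\theta_V\in\mathcal P_U$.
\qed
\vskip 3mm

\noindent{\bf Main Proof.}
By Lemmas \ref{recognition}, \ref{case0} and \ref{case1}, the image of
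$\Phi^q$ is $D_0$ if $p\mid q$, and $D_1$ if $p\nmid q$. Both are subrings,
and neither definition involves $q$.
\qed

\section{Necklace rings, $q$-inductions and $q$-restrictions}\label{necklace}

The structures that precede the construction of $\W_G^q$ in \cite{O1} can now
be deduced from it. For a fixed prime $p$, let $D_G$ denote the image of
$\Phi_G^q$ over $\Z_{(p)}[X]$, that is, $D_0$ or $D_1$. It is a
$\Z_{(p)}$-module. Each of its defining conditions involves only finitely
many components, so $D_G$ is closed under {\it locally finite} sums, meaning
sums with finitely many nonzero terms in each component. We write
$a\varepsilon_V$ for the vector with $a$ at $[V]$ and zero elsewhere.

\subsection{$q$-deformation of necklace rings}

Let $A$ be a special $\lambda$-ring with Adams operations $\Psi^e$, or a
polynomial ring over a subring of $\Q$ with $\Psi^e$ defined as in Section
\ref{prime to q}. Consider the triangular map
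$$\tilde\varphi^q(\bx)(U)=\sum_{[V]\preceq[U]}
\varphi_U(G/V)\,q^{(V:U)-1}\,\Psi^{(V:U)}(\bx(V)).$$

\begin{lem}\label{same image}
Over $\Z[X]$, the maps $\tilde\varphi^q$ and $\Phi^q$ have the same image.
\end{lem}

\noindent{\bf Proof.}
Work first over $\Z_{(p)}[X]$. Each $\tilde\varphi^q(\bx)$ is a locally
finite sum of $\Z_{(p)}$-multiples of the vectors
$\tilde\varphi^q(m\varepsilon_V)=\Phi^q(m\varepsilon_V)$, with $m$ a
monomial. Hence it lies in $D_G$, and by Lemma \ref{recognition} the image of
$\tilde\varphi^q$ is $D_G$. Thus the bijection
$(\tilde\varphi^q)^{-1}\circ\Phi^q$ of $\Q[X]^{\OO(G)}$ and its inverse
preserve $\Z_{(p)}[X]^{\OO(G)}$ for every $p$. They therefore preserve
$\Z[X]^{\OO(G)}$.
\qed
\vskip 3mm

We use two standard facts on special $\lambda$-rings (\cite[Chapter I]{K}).
The free one on generators $z_i$ is the polynomial ring over $\Z$ in the
$\lambda^k(z_i)$, $k\ge1$. The ring $\Z[X]$ is one, with the Adams operations
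above, and in it $\lambda^k$ of a sum of indeterminates is their $k$-th
elementary symmetric polynomial.

\begin{thm}\label{teich}{\rm (cf. \cite[Sections 4 and 6]{O1})}
For special $\lambda$-rings $A$, there is a unique functorial ring structure
$Nr_G^q(A)$ on $A^{\OO(G)}$ making $\tilde\varphi^q$ a ring homomorphism.
There is a unique natural isomorphism $\tau^q:\W_G^q(A)\to Nr_G^q(A)$ with
$\tilde\varphi^q\circ\tau^q=\Phi^q$.
\end{thm}

\noindent{\bf Proof.}
Let $L$ be the free special $\lambda$-ring on the components of a vector
$\bx$. Let $f\in L\otimes\Q$ be a component of
$(\tilde\varphi^q)^{-1}\Phi^q(\bx)$ or of $(\Phi^q)^{-1}\tilde\varphi^q(\bx)$.
Choose $N$ so that $f$ involves only the $\lambda^k(\bx(V))$ with $k\le N$.
By Lemma \ref{same image}, the $\lambda$-homomorphism
$\bx(V)\mapsto t_{V,1}+\cdots+t_{V,N}$ sends $f$ to an integral polynomial in
the indeterminates $t_{V,j}$. The fundamental theorem on symmetric
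polynomials now gives $f\in L$.

By specialization we obtain natural self-maps $\tau^q,\sigma^q$ of
$A^{\OO(G)}$ with $\tilde\varphi^q\tau^q=\Phi^q$ and
$\Phi^q\sigma^q=\tilde\varphi^q$. Over free special $\lambda$-rings,
$\Phi^q$ and $\tilde\varphi^q$ are injective, so $\tau^q$ and $\sigma^q$ are
mutually inverse. Passing to quotients, the same holds for every $A$. Define
$Nr_G^q(A)$ by transport along $\tau^q$. Both uniqueness statements follow
from the same reduction to free special $\lambda$-rings.
\qed

\begin{rem}{\rm
Take $A=\Z$, where all $\Psi^e$ are the identity. The integers
$P_{V,W}^U(q)=(\varepsilon_V\cdot\varepsilon_W)(U)$, computed in
$Nr_G^q(\Z)$, vanish unless $[V],[W]\preceq[U]$, by triangularity. For an
arbitrary ring $A$, componentwise addition and the product
$$(\bx\cdot\by)(U)=\sum_{[V],[W]\preceq[U]}P_{V,W}^U(q)\,\bx(V)\,\by(W)$$
give the second necklace ring $\widehat{Nr}{}_G^q(A)$ of \cite{O1}.
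}\end{rem}

\subsection{$q$-induction and $q$-restriction}

Let $K$ be an open subgroup of $G$. Define
$\mathcal F_K^G:\Gh(G,A)\to\Gh(K,A)$ and $\nu_K^G:\Gh(K,A)\to\Gh(G,A)$ by
$$\mathcal F_K^G(\bb)(U)=\bb(U),\qquad
\nu_K^G(\bb)(U)=\sum_{gK\in(G/K)^U}\bb(g^{-1}Ug).$$

\begin{prop}
There are unique natural maps $f_K^q:\W_G^q\to\W_K^q$ and
$v_K^q:\W_K^q\to\W_G^q$ with
$$\Phi_K^q\circ f_K^q=\mathcal F_K^G\circ\Phi_G^q,\qquad
\Phi_G^q\circ v_K^q=\nu_K^G\circ\Phi_K^q.$$
The first is a ring homomorphism and the second is additive.
\end{prop}

\noindent{\bf Proof.}
The map $\mathcal F_K^G$ is a ring homomorphism and $\nu_K^G$ is additive.
Arguing as in Section \ref{main}, it is enough to show, for each $p$, that
$\mathcal F_K^G(D_G)\subseteq D_K$ and $\nu_K^G(D_K)\subseteq D_G$. The first
inclusion holds because $N_K(U)/U$ is a subgroup of $H_U$. Its order divides
$|H_U|$, and permutation characters restrict to permutation characters.

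For the second, let $V$ be open in $K$. Counting fixed points in the fibers
of $G/V\to G/K$ gives
$\nu_K^G\Phi_K^q(a\varepsilon_V)=\Phi_G^q(a\varepsilon_V)$. Hence
$\nu_K^G\Phi_K^q(\bx)$ is the locally finite sum
$\sum_{[V]\in\OO(K)}\Phi_G^q(\bx(V)\varepsilon_V)$, which lies in $D_G$.
\qed
\vskip 3mm

Transport along $\tau^q$ gives the corresponding maps on necklace rings.

\section{Classification of $\W_G^q$ up to strict natural isomorphism}
\label{classification}

An isomorphism $\tau:\W_G^q(A)\to\W_G^r(A)$ is {\it strict} if
$\Phi^r\circ\tau=\Phi^q$. Let ${\rm D}^{\rm pr}(G)$ be the set of primes that
divide the index of some open subgroup of $G$. For abelian $G$, the criterion
below is that of \cite[Theorem 8.2]{O1}. Oh returned to the classification
for profinite groups in \cite{O2,O3}, and we claim no novelty for the
statement.

\begin{thm}\label{classify}
Let $G$ be a profinite group and $q,r\in\Z$. Let $S$ be the set of primes in
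${\rm D}^{\rm pr}(G)$ that divide exactly one of $q$ and $r$. A strict
isomorphism $\W_G^q(A)\to\W_G^r(A)$ exists if and only if $A$ is a
$\Z[S^{-1}]$-algebra. On the category of $\Z[S^{-1}]$-algebras there is
exactly one strict natural isomorphism.
\end{thm}

\noindent{\bf Proof.}
Let $\bx$ be a vector of indeterminates, $X$ the set of its components, and
$p\notin S$. Then $\Phi^q$ and $\Phi^r$ have the same image over
$\Z_{(p)}[X]$. This follows from Lemma \ref{key} if
$p\in{\rm D}^{\rm pr}(G)$. Otherwise all $|H_U|$ are units and both maps are
bijective. Hence $(\Phi^r)^{-1}\Phi^q(\bx)$ and $(\Phi^q)^{-1}\Phi^r(\bx)$
have coefficients in $\Z[S^{-1}]$. Substitution gives natural maps in both
directions that commute with the ghost maps. Over polynomial rings over
$\Z[S^{-1}]$ the ghost maps are injective, so these natural maps are unique,
mutually inverse, and ring homomorphisms. Passing to quotients gives the same
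on all $\Z[S^{-1}]$-algebras.

Conversely, suppose that a strict isomorphism exists over $A$. Then $\Phi^q$
and $\Phi^r$ have the same image over $A$. Let $p\in S$, say $p\mid q$ and
$p\nmid r$. Choose an open subgroup of index divisible by $p$, and let $U$ be
its normal core, so that $p$ divides $|H_U|$. Each coefficient in
Eq.~\eqref{ghost} is either $|H_U|$ or a multiple of $q$. Thus every vector
in the image of $\Phi^q$ has its $[U]$-th component in $pA$. In particular
$\Phi^r(\varepsilon_G)(U)=r^{(G:U)-1}$ lies in $pA$. This integer is prime to
$p$, so $1\in pA$.
\qed

\begin{rem}{\rm
For a single ring $A$, the strict isomorphism is unique whenever $\Phi^r$ is
injective over $A$. In general, the uniqueness in \cite[Theorem 8.2]{O1} has
to be read as uniqueness of the natural isomorphism. For instance, take
$p=3$, $q=r=0$ and $A=\mathbb F_3$ in Example \ref{cyclic}. Addition is then
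componentwise, the product is $(x_0y_0,0)$, and the ghost map is $(x_0,0)$.
Both the identity and $(x_0,x_1)\mapsto(x_0,-x_1)$ are strict isomorphisms.
}\end{rem}

\begin{cor}
The functors $\W_G^q$ and $\W_G^r$ are strictly isomorphic if and only if $q$
and $r$ have the same prime divisors in ${\rm D}^{\rm pr}(G)$.
\end{cor}

\noindent{\bf Proof.}
Apply Theorem \ref{classify}, noting that $\Z$ is a $\Z[S^{-1}]$-algebra only
when $S$ is empty.
\qed

\end{document}
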